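\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbf A}
\newcommand{\Ab}{\overline{\mathbf A}}
\newcommand{\HE}{H^{\mathbb E_1}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Cotor}{\operatorname{Cotor}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Sharp criteria for homological stability of arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

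\begin{abstract}
For every slope and every coefficient ring, we find the vanishing line in $\E_1$-homology that is equivalent to homological stability of that slope for an $\N$-graded $\E_2$-algebra with $H_0=\Bbbk[\sigma]$. This extends the slope $1$ criterion of Jansen--Miller. We also characterise the $\E_1$-algebras for which their criterion holds. Over a field, we drop the condition on $H_0$ and allow finitely many exceptions to the vanishing line, extending results of Randal-Williams.
\end{abstract}

\maketitle

In the cellular approach to homological stability \cite{KM,GKRW}, one deduces a stable range for a graded $\E_k$-algebra from a vanishing line for its $\E_1$-homology. Building on \cite[Proposition 5.1]{KMP}, Jansen and Miller \cite[Theorem 1]{JM} showed that for $\E_2$-algebras over any ring, a vanishing line on the diagonal gives stability of slope $1$. In this note we prove a necessary and sufficient criterion for every slope, and then examine how far each of its hypotheses can be removed.

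Our notation follows \cite{GKRW}. Thus $\A$ is a non-unital algebra in $\operatorname{sMod}_\Bbbk^{\N}$, its unital associative replacement is $\Ab$, and $H_{n,d}$ is homology in rank $n$ and degree $d$. For $\sigma\in H_{1,0}(\A)$, the left module $\Ab/\sigma$ is the cofibre of right multiplication by $\sigma$. The main result is as follows.

\begin{theorem}\label{main}
Let $\Bbbk$ be a commutative ring and let $\A\in\operatorname{Alg}_{\E_2}(\operatorname{sMod}_\Bbbk^{\N})$ satisfy $H_{*,0}(\Ab)=\Bbbk[\sigma]$ with $\sigma\in H_{1,0}(\A)$. For every real $\lambda>0$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $H_{n,d}(\Ab/\sigma)=0$ for all $d<\lambda n$.
\item $\HE_{n,d}(\A)=0$ for all $n\geq2$ and $d<\min\{\lambda n,\ \lambda(n-1)+1\}$.
\end{enumerate}
\end{theorem}

The theorem of Jansen--Miller is (ii)$\Rightarrow$(i) for $\lambda=1$. Sufficient conditions for the slopes $\frac m{m+1}$ appear in \cite[Theorem 18.1]{GKRW}, \cite[Proposition 5.1]{KMP} and a remark in \cite{JM}. These assume the \emph{standard connectivity estimate}, that $\HE_{n,d}(\A)=0$ for $d<n-1$. Over a field and under the same estimate, Randal-Williams \cite{RW25} shows that stability of slope less than $1$ is controlled by a Hopf algebra formed from the groups $\HE_{n,n-1}(\A)$. A converse of a different kind, for module cells over the free $\E_2$-algebra, is in \cite[\S4]{RW24}.

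As noted in \cite{JM}, the slope $1$ criterion fails for $\E_1$-algebras. The next result locates the failure exactly. Say that $\sigma$ is \emph{Ore} if for every homogeneous $x\in H_{*,*}(\Ab)$ we have $\sigma^jx\in H_{*,*}(\Ab)\sigma$ for some $j$, and $x\sigma=0$ implies $\sigma^jx=0$ for some $j$. This holds, for instance, if $\sigma$ is central in the homology ring.

\begin{theorem}\label{ore}
Let $\Bbbk$, $\A$, $\sigma$ and $\lambda$ be as in Theorem \ref{main}, except that $\A$ is only an $\E_1$-algebra. If $\sigma$ is Ore and $\HE_{n,d}(\A)=0$ for all $n\geq 2$ and $d<\lambda(n-1)+1$, then $H_{n,d}(\Ab/\sigma)=0$ for all $d<\lambda n$. For $\lambda\geq1$ the converse holds as well.
\end{theorem}

If $H_{*,0}$ is arbitrary, or if other $\E_1$-cells lie below the line, one should expect to cone off more than $\sigma$. As in \cite{RW25}, a module has a \emph{vanishing line of slope $\lambda$} if its homology vanishes for $d<\lambda n-c$, for some $c$. A \emph{Smith--Toda complex} is a left module obtained from $\Ab$ by finitely many times passing to the cofibre of a self-map of positive rank. A self-map of bidegree $(n,d)$ has \emph{slope} $d/n$.

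\begin{theorem}\label{exceptions}
Let $\Bbbk$ be a field of characteristic $p\geq0$, let $\A$ be an $\E_2$-algebra with $H_{0,0}(\A)=0$, and let $\lambda>0$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda$ is an integer, there is a left $\Ab$-module $Q$ with $H_{0,0}(Q)=\Bbbk$ and
\[H_{n,d}(Q)=0\qquad\text{for all }d<\lambda n,\]
built from one $(0,0)$-cell and, for each $(n,d)$ with $d<\lambda n$, at most $\dim\HE_{n,d}(\A)$ cells of bidegree $(n,d+1)$.
\item Suppose that $p>0$ and that $\bigoplus_{d<\lambda n}\HE_{n,d}(\A)$ is finite-dimensional. Let $\Lambda$ be the finite set of numbers
\[\frac dn\quad(d\text{ even}),\qquad\frac{d+1-2/p}{n}\quad(d\text{ odd}),\]
where $(n,d)$ runs over the bidegrees with $d<\lambda n$ and $\HE_{n,d}(\A)\neq0$. Then there is a Smith--Toda complex with a vanishing line of slope $\lambda$. Its self-maps are non-nilpotent, and their slopes are non-decreasing, less than $\lambda$ and in $\Lambda$.
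\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{JM}, the module in (a) for $\lambda=1$ is $\Ab/\sigma$. Part (b) contains parts (i)--(iii) of \cite[Theorem A]{RW25}, which assumes $\lambda<1$ and the standard connectivity estimate. It restricts the slopes of ordinary stability when the intercept is left free.

\begin{theorem}\label{quant}
Let $\Bbbk$ be a field, $\A$ an $\E_2$-algebra and $\sigma\in H_{1,0}(\A)$. Suppose that $\Ab/\sigma$ has a vanishing line of slope $\mu>0$.
\begin{enumerate}[label=(\alph*)]
\item If the hypotheses of Theorem \ref{exceptions}(b) hold and $\mu\leq\lambda$, then $\Ab/\sigma$ has a vanishing line of slope $\min\{s\in\Lambda\cup\{\lambda\}: s\geq\mu\}$.
\item In any characteristic, suppose that $\A(0)\simeq0$, that each $H_{n,d}(\A)$ is finite-dimensional, and that the standard connectivity estimate holds. If $\mu>\frac{m-1}m$ for an integer $m\geq1$, then $\Ab/\sigma$ has a vanishing line of slope $\frac m{m+1}$.
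\end{enumerate}
\end{theorem}

In positive characteristic, part (b) is Randal-Williams' quantisation of vanishing lines \cite{RW25}. The new case is characteristic zero, where his method meets a counterexample of Burklund (see Remark \ref{limits}).

From now on we work with chain complexes and write $R=\Ab$. In all of the theorems $H_{0,0}(R)=\Bbbk$. Modules may have negative ranks and degrees, $\Sigma^{n,d}$ denotes the shift by $(n,d)$, and tensor products and mapping complexes are derived. By \cite[Theorem 13.7]{GKRW},
\[\HE_{n,d}(\A)\cong H_{n,d+1}(\Bbbk\otimes_R\Bbbk)\qquad\text{for }d\geq0.\]
We start with two standard lemmas. The first says where the homology of a tensor product can lie.

\begin{lemma}\label{support}
Let $M$ be a right and $M'$ a left $R$-module, both with homology in non-negative ranks and degrees. If $H_{n,d}(M\otimes_RM')\neq0$, then
\[H_{n_1,d_1}(M\otimes_R\Bbbk)\neq0\quad\text{and}\quad H_{n_2,d_2}(M')\neq0\]
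for some $n_1+n_2=n$ and $d_1+d_2\leq d$. The same holds with left and right exchanged.
\end{lemma}
\begin{proof}
The parts of $M'$ in degrees $>d$ or ranks $>n$ do not contribute. After truncating them, $M'$ is a finite extension of modules $V=H_{n_2,d_2}(M')$ concentrated in a single bidegree. On these $R$ acts through $\Bbbk$, so $M\otimes_RV\simeq(M\otimes_R\Bbbk)\otimes_\Bbbk V$. Now apply the K\"unneth spectral sequence.
\end{proof}

\begin{lemma}\label{centre}
If $R$ is an $\E_2$-algebra, possibly with further gradings, and $y\in H_{n,d}(R)$, then there is a map of $R$-bimodules $z\colon\Sigma^{n,d}R\to R$ sending $1$ to $y$.
\end{lemma}
\begin{proof}
By additivity \cite[Theorem 5.1.2.2]{HA}, there is a map of $\E_1$-algebras $R\otimes R\to R$ restricting to the identity on each factor. View it as a map of bimodules over the second factor, and precompose with $y\otimes\operatorname{id}$.
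\end{proof}

For Theorems \ref{main} and \ref{ore} we compare $R$ with its ring of components, an idea familiar from \cite{EVW}. This replaces the model algebras used in \cite{KMP,JM}.

\begin{definition}
Let $\A$ be an $\E_1$-algebra with $P:=H_{*,0}(R)=\Bbbk[\sigma]$. Let $I$ be the fibre of the truncation $R\to P$, an $R$-bimodule, and put
\[G_{n,d}:=H_{n,d}(I\otimes_R\Bbbk).\]
\end{definition}

Since $I$ has homology in positive degrees, $G_{n,d}=0$ for $d\leq0$. For $n\geq1$ we have $G_{n,d}\cong H_{n,d+1}(P\otimes_R\Bbbk)$. Moreover $\Bbbk\otimes_R\Bbbk\simeq\Bbbk\otimes_P(P\otimes_R\Bbbk)$ is the cofibre of left multiplication by $\sigma$ on $P\otimes_R\Bbbk$. For $n\geq2$ this gives exact sequences
\begin{equation}\label{les}
G_{n-1,d}\xrightarrow{\ \sigma\ }G_{n,d}\longrightarrow\HE_{n,d}(\A)\longrightarrow G_{n-1,d-1}\xrightarrow{\ \sigma\ }G_{n,d-1}.
\end{equation}
The groups $G_{n,d}$ detect stability exactly, by an induction similar to that of \cite[Lemma 2]{JM}.

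\begin{proposition}\label{detect}
We have $H_{n,d}(R/\sigma)=0$ for all $d<\lambda n$ if and only if $G_{n,d}=0$ for all $d<\lambda n$.
\end{proposition}
\begin{proof}
Put $F=I\otimes_RR/\sigma$. As $P\otimes_RR/\sigma\simeq\Bbbk$, there is a cofibre sequence of left modules $F\to R/\sigma\to\Bbbk$. So $F$ and $R/\sigma$ have the same homology in positive ranks.

Suppose that $G$ vanishes below the line $d=\lambda n$, and that $H_{n,d}(R/\sigma)\neq0$ with $d<\lambda n$ and $d$ minimal. Then $H_{n,d}(F)\neq0$, so Lemma \ref{support} gives $G_{n_1,d_1}\neq0$ and $H_{n_2,d_2}(R/\sigma)\neq0$ with $n_1+n_2=n$ and $d_1+d_2\leq d$. Here $d_1\geq\lambda n_1$ and $d_1\geq1$. Thus $d_2<d$, and minimality gives $d_2\geq\lambda n_2$. Hence $d\geq\lambda n$, a contradiction.

Conversely, suppose that the homology of $R/\sigma$, and hence of $F$, vanishes below the line, and that $G_{n,d}\neq0$ with $d<\lambda n$ and $d$ minimal. The cofibre sequence
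\[I\otimes_RF\longrightarrow F\longrightarrow I\otimes_R\Bbbk\]
shows that $H_{n,d-1}(I\otimes_RF)\neq0$. Lemma \ref{support} gives $G_{n_1,d_1}\neq0$ and $H_{n_2,d_2}(F)\neq0$ with $n_1+n_2=n$ and $d_1+d_2\leq d-1$. Then $d_2\geq\lambda n_2$, and $d_1\geq\lambda n_1$ by minimality. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z\colon\Sigma^{1,0}R\to R$ be a bimodule map sending $1$ to $\sigma$. We compute $P\otimes_Rz\otimes_R\Bbbk$ in two ways. Since $R$ is connective, a map between $R$-modules concentrated in degree $0$ is determined up to homotopy by its effect on homology. Therefore $P\otimes_Rz$ is multiplication by $\sigma$, while $z\otimes_R\Bbbk\colon\Sigma^{1,0}\Bbbk\to\Bbbk$ is null. So $\sigma$ acts as zero on the homology of $P\otimes_R\Bbbk$, and \eqref{les} becomes
\[0\longrightarrow G_{n,d}\longrightarrow\HE_{n,d}(\A)\longrightarrow G_{n-1,d-1}\longrightarrow0\qquad(n\geq2).\]
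By Proposition \ref{detect}, condition (i) says that $G_{n,d}=0$ for $d<\lambda n$. This makes both outer terms vanish in the range given in (ii).

Conversely, assume (ii), and let $1\leq d<\lambda n$. If $\lambda\leq1$, then $n\geq2$ and $G_{n,d}$ embeds in $\HE_{n,d}(\A)=0$. If $\lambda\geq1$, then $G_{n,d}$ is a quotient of $\HE_{n+1,d+1}(\A)$, which vanishes because $d+1<\lambda n+1$.
\end{proof}

For an $\E_1$-algebra, $\sigma$ need not act as zero on $G$. It is enough that it act locally nilpotently.

\begin{proof}[Proof of Theorem \ref{ore}]
The homology of $R/\sigma$ is an extension of the kernel of right multiplication by $\sigma$ by its cokernel. Hence $\sigma$ is Ore if and only if every class in $H_{*,*}(R/\sigma)$ is killed on the left by a power of $\sigma$. This certainly holds if $H_{n,d}(R/\sigma)=0$ for $d<\lambda n$. Together with Proposition \ref{detect} and \eqref{les}, that proves the last assertion.

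Now assume that $\sigma$ is Ore. Call a right module $M$ \emph{local} if $M\otimes_RR/\sigma\simeq0$, that is, if $\sigma$ acts invertibly on its homology. Local modules are closed under shifts and homotopy colimits. The right module
\[T=\operatorname{hocolim}\big(R\xrightarrow{\ \sigma\cdot\ }\Sigma^{-1,0}R\xrightarrow{\ \sigma\cdot\ }\Sigma^{-2,0}R\longrightarrow\cdots\big)\]
is local by the Ore condition. If $M$ is local, then $\operatorname{Hom}_R(T,M)$ is the limit of a tower of equivalences, so it is equivalent to $M$. Thus the shifts of $T$ generate the local modules under homotopy colimits. Since $T\otimes_R\Bbbk\simeq0$, we get $M\otimes_R\Bbbk\simeq0$ for all local $M$. Taking $M=\Bbbk[\sigma^{\pm1}]$ shows that every class in $H_{*,*}(P\otimes_R\Bbbk)$ is killed by a power of $\sigma$.

Let $n\geq1$ and $d<\lambda n$. For each $j>n$ we have $d+1<\lambda(j-1)+1$, so $\HE_{j,d+1}(\A)=0$. By \eqref{les}, $\sigma\colon G_{j-1,d}\to G_{j,d}$ is injective. All powers of $\sigma$ are therefore injective on $G_{n,d}$, so $G_{n,d}=0$. We conclude by Proposition \ref{detect}.
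\end{proof}

We turn to Theorem \ref{exceptions}, so let $\Bbbk$ be a field of characteristic $p\geq 0$. The plan is to degenerate $R$ to an algebra whose homology is known, to construct modules there, and to deform them back. This is also the plan of \cite{RW25}. The degeneration we use is May's filtration \cite{May} of the Hopf algebra formed by all of the $\E_1$-homology. Its use for vanishing lines follows the example of the Steenrod algebra \cite{MW}.

\begin{definition}
Order $\Z^2$ and $\Q^2$ lexicographically. A bigraded complex $(X,\partial)$ is \emph{weighted} if it has a further grading by a weight $w\in\Z^2$, taking finitely many values in each bidegree, and $\partial=\partial^0+\partial'$, where $\partial^0$ preserves the weight and $\partial'$ strictly increases it. We write $X^0=(X,\partial^0)$. The \emph{leading term} of a non-zero element of some bidegree is its non-zero component of least weight. A non-zero cycle is \emph{reduced} if its leading term, which is a $\partial^0$-cycle, is not a $\partial^0$-boundary.
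\end{definition}

\begin{lemma}\label{reduce}
Let $x$ be a cycle of bidegree $(n,d)$ in a weighted complex $X$, with components of weight $\geq u$. There is an element $b$, with components of weight $\geq u$, such that $x-\partial b$ is zero or reduced. In particular, $H_{n,d}(X^0)=0$ implies $H_{n,d}(X)=0$.
\end{lemma}
\begin{proof}
If the leading term of $x$ is $\partial^0b$ with $b$ homogeneous, replace $x$ by $x-\partial b$. This raises the leading weight, so it can happen only finitely often.
\end{proof}

Let $B=H_{*,*}(\Bbbk\otimes_R\Bbbk)$. This is a connected Hopf algebra: the coproduct comes from the bar construction, and the product from the map of $\E_1$-algebras $R\otimes R\to R$. Its augmentation ideal $\overline B$ is the $\E_1$-homology of $\A$, raised in degree by one. Let $\gr B=\bigoplus_f\overline B{}^f/\overline B{}^{f+1}$, and identify it with $B$ as a vector space by splitting the filtration.

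The Hopf algebra $\gr B$ is primitively generated. Choose an ordered homogeneous basis $\{h_i\}$ of its primitives, with $h_i$ in bidegree $(n_i,e_i)$. By the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems \cite[\S\S5--6]{MM}, multiplication gives an isomorphism of coalgebras
\begin{equation}\label{pbw}
\bigotimes_iK_i\xrightarrow{\ \cong\ }\gr B,\qquad K_i=\operatorname{span}\{h_i^j:0\leq j<q_i\}.
\end{equation}
Here $q_i=2$ if $e_i$ is odd. If $e_i$ is even, then $q_i=p$ for $p>0$ and $q_i=\infty$ for $p=0$.

\begin{proposition}\label{model}
The algebra $R$ is quasi-isomorphic to a weighted dg algebra $\Omega$ for which $\Omega^0$ is the cobar construction of $\gr B$.
\end{proposition}
\begin{proof}
Homotopy transfer from the bar construction to its homology \cite{Gug} gives a minimal model $\Omega$ of $R$. It is the tensor algebra on $\Sigma^{0,-1}\overline B$, with differential $\partial_2+\partial_3+\cdots$. The derivation $\partial_j$ sends generators to words of length $j$, and $\partial_2$ is the cobar differential of $B$. As $H_{0,0}(\A)=0$, a word of bidegree $(n,d)$ has length at most $n+d$.

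Give an element of $\gr B$ of degree $e$ and filtration $f$ the weight $(e,f)$, and give a word the sum of the weights of its letters. Since $0\leq f\leq e$, each bidegree contains finitely many weights. The derivation $\partial_j$ raises $e$ by $j-2$. Finally, $\partial_2$ does not lower $f$, and its part preserving $f$ is the cobar differential of $\gr B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptions}(a)]
Write \eqref{pbw} as $\gr B=L\otimes L'$, where $L$ is the tensor product of the $K_i$ with $e_i\leq\lambda n_i$, and $L'$ that of the others. Let $Q^0=(\Omega\otimes L,\partial^0)$ be the cobar complex of $\gr B$ with coefficients in the left comodule $L$. Its homology is
\[\Cotor^{L\otimes L'}(\Bbbk,L)\cong\Cotor^{L'}(\Bbbk,\Bbbk).\]
Because $\lambda$ is an integer, the augmentation coideal of $L'$ lies in bidegrees $(n,e)$ with $e-1\geq\lambda n$. Hence $H_{n,d}(Q^0)=0$ for $d<\lambda n$.

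We deform $\partial^0$ to a differential $\partial$ making $Q=\Omega\otimes L$ a weighted dg $\Omega$-module. Suppose that $\partial$ has been defined on $\Omega\otimes L_{<e}$, the submodule generated in degrees $<e$. This contains all elements of $Q$ of degree $<e$. Let $x$ be a homogeneous basis element of $L$ of bidegree $(n,e)$, and put $c=\partial^0x$. Then $\partial c$ is a cycle of bidegree $(n,e-2)$ whose components have weight greater than that of $x$. Since $e\leq\lambda n$, we have
\[H_{n,e-2}\big((\Omega\otimes L_{<e})^0\big)=H_{n,e-2}(Q^0)=0.\]
By Lemma \ref{reduce}, $\partial c=\partial b$ for some $b$ whose components have weight greater than that of $x$. Set $\partial x=c-b$. This completes the induction.

By Lemma \ref{reduce}, $H_{n,d}(Q)=0$ for $d<\lambda n$. The cells of $Q$ form a basis of $L$. This space embeds in $B$, lies in bidegrees with $e\leq\lambda n$, and is $\Bbbk$ in rank $0$. The remaining claims follow.
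\end{proof}

Assume now the hypotheses of Theorem \ref{exceptions}(b). By \eqref{pbw}, the algebra $S=H_{*,*}(\Omega^0)$ is the tensor product of the algebras $\Cotor^{K_i}(\Bbbk,\Bbbk)$. If $q_i=2$, this factor is polynomial on a class of bidegree $(n_i,e_i-1)$. If $q_i=p$ is odd, it is exterior on a class of bidegree $(n_i,e_i-1)$ tensored with a polynomial algebra on a class of bidegree $(pn_i,pe_i-2)$. The polynomial generators have even degree unless $p=2$.

If $e_i-1\geq\lambda n_i$, the generators of this factor all satisfy $d\geq\lambda n$. So only finitely many generators of $S$ satisfy $d<\lambda n$. Let $y_1,\dots,y_r$ be the polynomial ones among them; their slopes lie in $\Lambda$. Order them by increasing slope, and those of equal slope by decreasing $w/n\in\Q^2$.

The next lemma lifts powers of the $y_i$ to self-maps. It adapts the $p$th power argument of Hopkins--Smith \cite{HS}, which was brought into this subject in \cite{RW25}.

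\begin{lemma}\label{selfmap}
Let $1\leq i\leq r$, and let $M$ be a weighted $\Omega$-module built from finitely many homogeneous cells, with
\[H_{*,*}(M^0)\cong S/(y_1^{N_1},\dots,y_{i-1}^{N_{i-1}})\]
as $S$-modules. Let $g$ be a self-map of $M$ of bidegree $(0,0)$. Then $M$ has a self-map $\phi$ that commutes with $g$ up to homotopy, and whose leading term induces multiplication by a positive power of $y_i$ on $H_{*,*}(M^0)$.
\end{lemma}
\begin{proof}
The dg algebra $\mathcal E=\operatorname{End}_\Omega(M)$ is weighted, and $\mathcal E^0=\operatorname{End}_{\Omega^0}(M^0)$. Let $\mu$ be the slope of $y_i$, and let $\omega$ be its weight divided by its rank. Define the \emph{height} of an element of rank $n$ and weight $w$ to be $w-n\omega\in\Q^2$. Let $V$ be the set of heights of non-zero homogeneous classes in $H_{n,d}(\mathcal E^0)$ with $d\leq\mu n$.

We claim that $V$ contains no infinite strictly increasing sequence. Filter the source $M^0$ by its cells. This shows that the degree and weight of a non-zero class in $H_{*,*}(\mathcal E^0)$ are those of a monomial in $H_{*,*}(M^0)$, minus those of one of the finitely many cells. For the classes defining $V$, the quantity $d-\mu n$ of this monomial is bounded above. Split the monomial into three factors.
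\begin{itemize}
\item The first involves $y_1,\dots,y_{i-1}$ and the exterior generators with $d<\lambda n$. There are finitely many possibilities for it.
\item The second involves the $y_j$ of slope $\mu$ with $j\geq i$. These have $d-\mu n=0$, and height $\leq0$ by our ordering.
\item The third involves the remaining generators. As $\mu<\lambda$, they satisfy $d-\mu n\geq\epsilon(n+d)$ for a fixed $\epsilon>0$. So this factor has finitely many possible bidegrees, and hence finitely many possible heights.
\end{itemize}
Thus $V\subset\Phi+\N\nu_1+\dots+\N\nu_t$ with $\Phi$ finite and all $\nu_j\leq0$. In any infinite sequence in $\N^t$, some term is coordinatewise at most a later one (Dickson's lemma). The claim follows.

The cobar construction $\Omega^0$ of a bialgebra is an $\E_2$-algebra \cite{Kad}, compatibly with all gradings. Tensoring with the bimodule map that Lemma \ref{centre} associates to $y_i$ gives a self-map of every $\Omega^0$-module. It is natural, commutes with shifts, and induces multiplication by $y_i$ on homology. For $M^0$ it is therefore a central class $\chi\in H_{*,*}(\mathcal E^0)$, of height $0$.

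Call $\phi\in\mathcal E$ a \emph{lift} if its leading term $\phi_0$ is a $\partial^0$-cycle representing a positive power $\chi^N$. Lifts exist, and the components of $\partial\phi$ have positive height. By Lemma \ref{reduce} we may change $\phi$, keeping $\phi_0$, so that $\partial\phi$ is zero or reduced. In the second case, let $o$ be the leading term of $\partial\phi$ and let $v\in V$ be its height. Then $\phi^p$ is a lift, and $\partial(\phi^p)$ has no components of height below $v$. Its component of height $v$ is
\[\sum_{j=0}^{p-1}\phi_0^j\,o\,\phi_0^{p-1-j},\]
whose class in $H_{*,*}(\mathcal E^0)$ is $p\chi^{N(p-1)}[o]=0$. Applying Lemma \ref{reduce} again, we get a lift that is a cycle, or one for which $v\in V$ is strictly larger. By the claim, we eventually reach a lift $\phi$ that is a cycle.

Finally, let $x\in\mathcal E$ be a reduced cycle with $d=\mu n$ and leading height $v$. The cycle $\operatorname{ad}(\phi)(x)=\phi x-x\phi$ also has $d=\mu n$, and has no components of height below $v$. Its component of height $v$ is a $\partial^0$-boundary, as $\chi$ is central. So it is homologous to zero or to a reduced cycle of larger leading height. By the claim, $\operatorname{ad}(\phi)^j(g)$ is a boundary for large $j$. Since $\operatorname{ad}(\phi)^{p^j}=\operatorname{ad}(\phi^{p^j})$, a power of $\phi$ has all the required properties.
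\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptions}(b)]
For $0\leq i\leq r$ we construct a weighted module $M_i$, built from finitely many homogeneous cells, with
\[H_{*,*}(M_i^0)\cong S/(y_1^{N_1},\dots,y_i^{N_i}).\]
We also construct a Smith--Toda complex $X_i$ that is a homotopy retract of $M_i$. Its self-maps will be non-nilpotent, and their slopes will form a subsequence of those of $y_1,\dots,y_i$. Start with $M_0=X_0=\Omega$.

Given $M_{i-1}\simeq X_{i-1}\oplus X'$, apply Lemma \ref{selfmap} with $g$ the projection onto $X_{i-1}$. The resulting $\phi$ is homotopic to $\alpha\oplus\alpha'$, with $\alpha$ a self-map of $X_{i-1}$. If $\alpha$ is nilpotent, replace $\phi$ by a power for which $\alpha$ is null, and put $X_i=X_{i-1}$. Otherwise let $X_i$ be the cofibre of $\alpha$. In both cases $X_i$ is a retract of the mapping cone $M_i$ of $\phi$. Shift the weights on the source of $\phi$ so that its leading term $\phi_0$ preserves weight. Then $M_i$ is weighted and $M_i^0$ is the cone of $\phi_0$. This has the required homology, because powers of $y_i$ act injectively on $H_{*,*}(M_{i-1}^0)$.

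The algebra $S/(y_1^{N_1},\dots,y_r^{N_r})$ is the tensor product of a finite-dimensional algebra with one lying in bidegrees $d\geq\lambda n$. It therefore has a vanishing line of slope $\lambda$. By Lemma \ref{reduce} so does $M_r$, and hence so does $X_r$.
\end{proof}

The deduction of quantisation from a Smith--Toda complex is that of \cite[Theorem B]{RW25}; we include it because it is short.

\begin{proof}[Proof of Theorem \ref{quant}(a)]
Let $s$ be the stated minimum, and apply Theorem \ref{exceptions}(b) with $s$ in place of $\lambda$. We obtain successive cofibres $R=X_0,\dots,X_t$, where $X_t$ has a vanishing line of slope $s$. The slopes of the self-maps lie in $\Lambda$ and are less than $s$, so they are less than $\mu$.

Let $R/z$ be the cofibre of the bimodule map associated to $\sigma$, and put $Y_j=R/z\otimes_RX_j$. Then $Y_0\simeq R/\sigma$, the module $Y_t$ has a vanishing line of slope $s$, and $Y_j$ is the cofibre of a self-map $\beta_j$ of $Y_{j-1}$ of slope less than $\mu$. Each $Y_j$ has finitely many cells and a vanishing line of slope $\mu$, so its endomorphism algebra has such a line too. Hence $\beta_j$ is nilpotent. It follows that $Y_{j-1}$ is a retract of the cofibre of a power of $\beta_j$, which is a finite extension of shifts of $Y_j$. By descending induction, $Y_0$ has a vanishing line of slope $s$.
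\end{proof}

We will reach characteristic zero by reduction modulo a prime. For this we need to know that a slope can be certified, up to a small error, in finitely many ranks. A result of this kind for Hurwitz spaces is due to Ma \cite{Ma}.

\begin{lemma}\label{finite}
Let $\A$ be an $\E_2$-algebra with $\A(0)\simeq0$ satisfying the standard connectivity estimate, and let $\sigma\in H_{1,0}(\A)$. Let $\mu\leq1$, $c\geq0$ and an integer $N\geq2$ be such that $\nu:=\mu-(c+2)/N\geq0$. If $H_{n,d}(R/\sigma)=0$ for $n<N$ and $d<\mu n-c$, then $H_{n,d}(R/\sigma)=0$ for all $n$ and $d<\nu n-c$.
\end{lemma}
\begin{proof}
Regard $M=R/z$ as a right module; it has the same homology as $R/\sigma$. Let $X\to M\to M_{<N}$ be the cofibre sequence in which $X$ is the part in ranks $\geq N$. The natural self-map $-\otimes_Rz$ has null square on its own cofibre $M$. It also has null square on $X$, because all maps from $\Sigma^{2,*}X$ to $M_{<N}$ are null for rank reasons. So $X$ is a retract of $X\otimes_RR/z^2$, which is an extension of $X\otimes_RR/\sigma$ and its shift by $(1,0)$.

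The homology of $X\otimes_R\Bbbk$ lies in ranks $\geq N$, and that of $M\otimes_R\Bbbk$ in ranks $\leq1$. So if $H_{n_1,d_1}(X\otimes_R\Bbbk)\neq0$, then $n_1\geq N$ and $H_{n_1,d_1+1}(M_{<N}\otimes_R\Bbbk)\neq0$. The homology of $\Bbbk\otimes_R\Bbbk$ lies in $d\geq n\geq\mu n$, so Lemma \ref{support} gives $d_1+1\geq\mu n_1-c$. Therefore
\[d_1\geq\mu(n_1+1)-(c+2)\geq\nu(n_1+1).\]

We now induct on $n$, the cases $n<N$ being given. If $n\geq N$ and $H_{n,d}(M)=H_{n,d}(X)\neq0$, then Lemma \ref{support} gives such a pair $(n_1,d_1)$ and a non-zero group $H_{n_2,d_2}(R/\sigma)$, with $n-n_2\in\{n_1,n_1+1\}$ and $d\geq d_1+d_2$. Hence $d\geq\nu(n-n_2)+\nu n_2-c=\nu n-c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}(b)]
Put $\lambda=\frac m{m+1}$; we may assume $\mu\leq\lambda$. By the bar spectral sequence, the $\E_1$- and $\E_2$-homology groups of $\A$ are finite-dimensional in each bidegree. The non-zero groups $\HE_{n,d}(\A)$ with $d<\lambda n$ have $d=n-1$ and $n\leq m$. If $p>0$, all elements of $\Lambda$ therefore have the form $\frac{j-1}j$, and part (a) gives the result.

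Let $p=0$. Choose $c\geq0$ with $H_{n,d}(R/\sigma)=0$ for $d<\mu n-c$, and choose $N\geq2$ with $\mu-(c+2)/N>\frac{m-1}m$. Vanishing for $d<n-1$ holds for $\E_1$-homology if and only if it holds for $\E_2$-homology \cite[Theorems 14.4 and 14.6]{GKRW}. So by \cite[Theorem 11.21]{GKRW}, $\A$ has an $\E_2$-CW approximation with finitely many cells in each bidegree, all satisfying $n\geq1$ and $d\geq n-1$. Let $\A'$ be its skeleton of dimension $N+m$, and put $R'=\overline{\A'}$. Then $\A'$ has finitely many cells, and $H_{n,d}(R'/\sigma)=0$ for $n<N$ and $d<\mu n-c$.

The remaining cells of $\A$ satisfy $d\geq\lambda n$. By \cite[Corollary 15.10]{GKRW}, the cells of $R$ as an $R'$-module then satisfy $d\geq\lambda n$ too. As $R/\sigma\simeq R\otimes_{R'}R'/\sigma$, Lemma \ref{support} reduces us to finding a vanishing line of slope $\lambda$ for $R'/\sigma$.

Homology commutes with filtered colimits of coefficient rings, so $\sigma$ and the finitely many attaching maps of $\A'$ descend to a finitely generated subring $\Bbbk_0\subset\Bbbk$. We obtain an $\E_2$-algebra over $\Bbbk_0$ with the same cells, and each rank of it is a perfect complex. After inverting one element of $\Bbbk_0$, we may assume that the cofibre of $\sigma$ has free homology in ranks $<N$. Reduce modulo a maximal ideal to get an $\E_2$-algebra $R''$ over a finite field. Then
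\[\dim H_{n,d}(R'/\sigma)\leq\dim H_{n,d}(R''/\sigma)\]
for all $n$ and $d$, with equality for $n<N$. The $\E_2$-cells of $R''$ are finite in number and satisfy $d\geq n-1$, so $R''$ has finite type and satisfies the standard connectivity estimate. By Lemma \ref{finite}, $R''/\sigma$ has a vanishing line of slope greater than $\frac{m-1}m$. By the case $p>0$ it has one of slope $\lambda$, and the inequality transfers this to $R'/\sigma$.
\end{proof}

\begin{remark}
The second line in Theorem \ref{main}(ii) occurs in nature. The algebra $\bigoplus_{n\geq1}C_*(BU(n))$ satisfies (i) with $\lambda=2$. Its $\HE_{2,3}$ is non-zero, since it surjects onto $G_{1,2}=H_2(BU(1))$.

The range in Theorem \ref{ore} is also sharp when $\lambda<1$. For $n,d\geq1$, let $R=\Bbbk\langle\sigma,u\rangle/(\sigma^nu)$, with $u$ in bidegree $(1,d)$ and zero differential. Then $\sigma$ is Ore. The single relation has no self-overlaps, so the $\E_1$-homology lies in bidegrees $(1,0)$, $(1,d)$ and $(n+1,d+1)$. On the other hand, $\sigma^{n-1}u$ is non-zero in $H_{n,d}(R/\sigma)$. So no bidegree $(n+1,d+1)$ with $1\leq d<\lambda n$ can be omitted from the hypothesis.
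\end{remark}

\begin{remark}\label{limits}
If the intercept is left free, the $\E_1$-homology groups cannot give a necessary and sufficient criterion. Over a field, the commutative algebras
\[\Bbbk[\sigma,y]/(y^3)\qquad\text{and}\qquad\Bbbk[\sigma,y,v]/(v^2),\]
with $y$ in bidegree $(3,2)$ and $v$ in bidegree $(9,7)$, have isomorphic $\E_1$-homology. Modulo $\sigma$, the first has vanishing lines of every slope, while the best slope for the second is $\frac23$. In this setting one can hope to list the possible slopes, as in Theorem \ref{quant}, but not to read off the actual one.

The non-nilpotence in Theorem \ref{exceptions}(b) cannot be achieved over $\Q$, by an example of Burklund recorded in \cite{RW25}. One may still ask, in characteristic zero, whether finite-dimensionality of $\bigoplus_{d<\lambda n}\HE_{n,d}(\A)$ gives a non-zero module with finitely many cells and a vanishing line of slope $\lambda$. Theorem \ref{exceptions}(a) answers this affirmatively when $\lambda$ is an integer. We have not been able to decide it for other slopes.
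\end{remark}

\end{document}
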